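\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\let\div\relax
\DeclareMathOperator{\div}{div}

\begin{document}

\title[Logarithmic stabilization: a short proof]{A short proof of logarithmic stabilization for the acoustic system with Brinkman damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the exponential resolvent bound and the logarithmic decay estimate of Ammari, Hassine and Robbiano for the locally damped acoustic system. A projection onto gradients reduces the system to a scalar Neumann problem, one divergence identity handles that problem, and Plancherel's theorem gives the decay. The resolvent bound is proved for every admissible damping. The decay estimate, as originally stated, is false for some dampings, already at time zero. We prove it for all times whenever it holds at time zero, and we show that the pressure and the gradient part of the velocity decay logarithmically in every case.
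\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the damped acoustic system
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t+\nabla r+b\,u=0 & \text{in }\Omega\times\R^+,\\
r_t+\div u=0 & \text{in }\Omega\times\R^+,\\
u\cdot n=0 & \text{on }\Gamma\times\R^+,\\
(u,r)|_{t=0}=(u^0,r^0) & \text{in }\Omega .
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with smooth boundary $\Gamma$ and outer unit normal $n$. The Brinkman term $bu$ is a friction acting on the velocity. Throughout the paper we assume that
\begin{equation}\label{hyp}
b\in L^\infty(\Omega),\qquad b\ge0\ \text{ in }\Omega,\qquad b\ge b_->0\ \text{ in }\omega,
\end{equation}
for some nonempty open set $\omega\subset\Omega$.

\medskip

We work in the complex Hilbert space $H=L^2(\Omega)^d\times L^2_m(\Omega)$, where the subscript $m$ indicates mean value zero. The norms of $H$ and of $L^2(\Omega)$ are both written $\|\cdot\|$, and $\|\cdot\|_O$ is the norm of $L^2(O)$. Set
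\begin{gather*}
\A(u,r)=(\nabla r,\div u),\qquad \B v=(\sqrt b\,v,0),\qquad \A_d=-\A-\B\B^*,\\
\D(\A_d)=\D(\A)=\{(u,r)\in H:\ r\in H^1(\Omega),\ \div u\in L^2(\Omega),\ u\cdot n|_\Gamma=0\}.
\end{gather*}
The operator $\A$ is skew-adjoint, so $\A_d$ generates a contraction semigroup $S(t)$. The solution of \eqref{sys} with data $Z^0=(u^0,r^0)$ is $S(t)Z^0$, and it obeys the energy identity
\begin{equation}\label{energy}
\|S(t)Z^0\|^2+2\int_0^t\|\sqrt b\,u(s)\|^2\ud s=\|Z^0\|^2 .
\end{equation}

\medskip

Let $P_E$ be the orthogonal projection onto the space $E=\ker\A_d$ of stationary states. Ammari, Feireisl and Nicaise \cite{AFN} proved that $S(t)Z^0\to P_EZ^0$. Ammari, Hassine and Robbiano \cite[Proposition 2.1 and Theorem 2.3]{AHR} obtained an exponential bound for the resolvent of $\A_d$ and stated that
\begin{equation}\label{log}
\|S(t)Z^0-P_EZ^0\|\le \frac{C}{\ln(3+t)}\,\|\A_dZ^0\|,\qquad t\ge0,\quad Z^0\in\D(\A).
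\end{equation}
Their proof rests on a Carleman estimate for the first-order system. It uses pseudo-differential calculus, G{\aa}rding inequalities, geodesic coordinates and a microlocal case analysis at the boundary. It ends with the semigroup theorem of Lebeau, Burq and Batty--Duyckaerts \cite{Lebeau,Burq,BD}. The proof given here needs none of these tools. Besides basic semigroup theory, it uses Poincar\'e's inequality, $H^2$ regularity for the Neumann problem, Plancherel's theorem, and an auxiliary function from Morse theory (Lemma~\ref{lem:psi}) of the kind also used in \cite{AHR}.

One correction to the statement is unavoidable. At $t=0$, estimate \eqref{log} says that $\A_d$ has a bounded inverse on $E^\perp$. This is taken for granted in \cite{AHR}, but it does not follow from \eqref{hyp}: it fails for every continuous $b$ that has a zero (Remark~\ref{rem:counter}). Thus \eqref{log} cannot be proved under \eqref{hyp} alone. We prove it for every $b$ for which it is true, and we prove the resolvent bound with no additional assumption.

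\medskip

The individual techniques are known. The scalar estimate of Theorem~\ref{thm:scalar} is of the type established by Lebeau and Robbiano \cite{LR}, and we prove it in full by the global method of Fursikov and Imanuvilov \cite{FI}. The use of two opposite weights to cancel Neumann boundary terms comes from the parabolic theory \cite{FI,CIK}. Fu \cite{Fu} used a pointwise inequality similar to Lemma~\ref{lem:point} to obtain logarithmic decay for the scalar wave equation. The passage from an estimate for the undamped operator to the damped resolvent is standard \cite{CPSST}. Our time cutoff is adapted from Burq and Zworski \cite{BZ} and Miller \cite{Miller}; for general decay theorems that allow a singularity at frequency zero, see \cite{CS}. Waurick \cite{Waurick} used the Helmholtz decomposition and a closed range hypothesis to obtain semi-uniform stability, without a rate, for abstract systems of this form. His conditions for Maxwell's equations are analogous to Proposition~\ref{prop:cond}(ii).

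The simplification comes from the way these ideas are combined. After a gradient potential is subtracted from the pressure, the resolvent system becomes a scalar Helmholtz equation with a source in $L^2$ and a homogeneous Neumann condition. No Carleman estimate for systems or in negative norms is then required. The resulting inequality holds at all real frequencies, so it can be integrated directly to give the decay.

\medskip

Section~\ref{sec2} describes the stationary states and states the results. Section~\ref{sec3} proves the scalar estimate, and Section~\ref{sec4} applies it to \eqref{sys}.

\section{Preliminaries}\label{sec2}

The letters $C,c$ denote positive constants that do not depend on the functions being estimated, on time, or on the frequency $\mu$. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^d$ onto $\nabla H^1(\Omega)$, a subspace that is closed by Poincar\'e's inequality. For $Z=(u,r)\in\D(\A)$, the boundary condition means that
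\begin{equation}\label{green}
(u,\nabla v)=-(\div u,v),\qquad v\in H^1(\Omega).
\end{equation}
Since $\operatorname{Re}\langle(\A_d+i\mu)Z,Z\rangle=-\|\sqrt b\,u\|^2$ for real $\mu$, we have
\begin{equation}\label{diss}
\|\sqrt b\,u\|^2\le\|(\A_d+i\mu)Z\|\,\|Z\| .
\end{equation}
The same holds for $\A_d^*=\A-\B\B^*$. Taking $\mu=0$, we find
\[
E=\ker\A_d=\ker\A_d^*=\{(u,0):\ \Pi u=0,\ bu=0\}.
\]
Hence $S(t)$ is the identity on $E$. The space $H_0=E^\perp$ contains the range of $\A_d$ and is invariant under $S(t)$ and $(I-\A_d)^{-1}$.

\medskip

The first main result is the resolvent bound.

\begin{prop}\label{prop:res}
Assume \eqref{hyp}. Then $\A_d+i\mu$ is invertible for every real $\mu\ne0$, and
\[
\|(\A_d+i\mu)^{-1}\|_{\mathcal L(H)}\le Ce^{C|\mu|},\qquad|\mu|\ge1 .
\]
\end{prop}

For the second, we write down the case $t=0$ of \eqref{log}: there is $C_0>0$ such that
\begin{equation}\label{zero}
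\|Z-P_EZ\|\le C_0\|\A_dZ\|,\qquad Z\in\D(\A).
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{hyp}. Then the decay estimate \eqref{log} holds if and only if \eqref{zero} holds. In that case, for every integer $k\ge1$,
\begin{equation}\label{logk}
\|S(t)Z^0-P_EZ^0\|\le\frac{C_k}{\ln^k(3+t)}\,\|\A_d^kZ^0\|,\qquad t\ge0,\quad Z^0\in\D(\A_d^k).
\end{equation}
\end{thm}

\begin{remark}\label{rem:counter}
Condition \eqref{zero} is not automatic. Let $b$ satisfy \eqref{hyp}, be continuous, and vanish somewhere in $\Omega$. For each $\varepsilon>0$ the open set $\{0<b<\varepsilon\}$ is nonempty. Take a nonzero test function $\zeta$ supported in it, and put
\[
u^0=(\partial_2\zeta,-\partial_1\zeta,0,\dots,0),\qquad Z^0=(u^0,0).
\]
Elements of $E$ vanish where $b>0$, so $P_EZ^0=0$. On the other hand, $\A_dZ^0=(-bu^0,0)$ has norm at most $\varepsilon\|Z^0\|$. Thus \eqref{zero} and \eqref{log} fail. Moreover $\|S(t)Z^0\|\ge(1-\varepsilon t)\|Z^0\|$, so there is no uniform rate even with the full graph norm of $Z^0$ on the right of \eqref{log}.
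\end{remark}

The next two statements are complements and are not used in the proofs of the main results. The first decides \eqref{zero} whenever the zero set of $b$ is Lipschitz. The second shows that only the divergence-free part of the velocity can obstruct logarithmic decay.

\begin{prop}\label{prop:cond}
\textup{(i)} If \eqref{zero} holds, then $b\ge1/C_0$ almost everywhere on $\{b>0\}$.

\textup{(ii)} Let $O\subset\Omega$ be empty or a Lipschitz open set. If $b=0$ in $O$ and $b\ge\beta>0$ in $\Omega\setminus O$, almost everywhere, then \eqref{zero} holds.
\end{prop}

\begin{thm}\label{thm:all}
Assume only \eqref{hyp}. For $Z^0\in\D(\A)$, the solution of \eqref{sys} satisfies
\[
\|r(t)\|+\|\Pi u(t)\|\le\frac{C}{\ln(3+t)}\big(\|Z^0\|+\|\A_dZ^0\|\big),\qquad t\ge0 .
\]
\end{thm}

\section{Carleman estimates}\label{sec3}

Fix an open ball $\omega_0\Subset\omega$, and write $P=\Delta+\mu^2$ with $\mu\in\R$.

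\subsection{A pointwise inequality}

Let $\phi\in C^2(\overline\Omega)$, $m\in C^1(\overline\Omega)$ and $q\in H^2(\Omega)$ be real valued, and let $\phi''$ be the Hessian of $\phi$. Put
\[
w=e^\phi q,\qquad X=\nabla\phi,\qquad V=|X|^2+\mu^2,\qquad\kappa=m-\Delta\phi,
\]
and define
\begin{align*}
J&=(2X\cdot\nabla w+mw)\nabla w+(Vw^2-|\nabla w|^2)X\ \in W^{1,1}(\Omega)^d,\\
Q&=2\phi''(\nabla w,\nabla w)+\kappa|\nabla w|^2+\big(2\phi''(X,X)-\kappa V-\kappa^2\big)w^2+w\,\nabla m\cdot\nabla w .
\end{align*}

\begin{lem}\label{lem:point}
We have $Q\le e^{2\phi}|Pq|^2+\div J$ almost everywhere in $\Omega$.
\end{lem}

\begin{proof}
Let $L=\Delta w+Vw$ and $M=2X\cdot\nabla w+mw$. Then $L-M=e^\phi Pq-\kappa w$, so
\[
-LM\le\tfrac12(L-M)^2\le e^{2\phi}|Pq|^2+\kappa^2w^2 .
\]
The product rule gives
\begin{align*}
\div(M\nabla w)&=M\Delta w+2\phi''(\nabla w,\nabla w)+X\cdot\nabla|\nabla w|^2+m|\nabla w|^2+w\,\nabla m\cdot\nabla w,\\
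\div(Vw^2X)&=MVw+\big(2\phi''(X,X)-\kappa V\big)w^2,\\
-\div(|\nabla w|^2X)&=-X\cdot\nabla|\nabla w|^2-(\Delta\phi)|\nabla w|^2 .
\end{align*}
The sum of these three lines is $\div J=LM+Q+\kappa^2w^2$, and the claim follows.
\end{proof}

\subsection{Global estimate up to the boundary}

The weights are built from the following standard function. It is obtained by moving the critical points of a Morse function into $\omega_0$ with a diffeomorphism.

\begin{lem}[{\cite[Chapter I, Lemma 1.1]{FI}}]\label{lem:psi}
There is a real function $\psi\in C^2(\overline\Omega)$ with $\psi=0$ on $\Gamma$ and $\nabla\psi\ne0$ on $\overline\Omega\setminus\omega_0$.
\end{lem}

\begin{thm}\label{thm:scalar}
For all $\mu\in\R$ and all $q\in H^2(\Omega)$ with $\partial_nq=0$ on $\Gamma$,
\[
\|q\|_{H^1(\Omega)}\le Ce^{C|\mu|}\big(\|Pq\|+\|q\|_{H^1(\omega_0)}\big).
\]
\end{thm}

\begin{proof}
We may assume that $q$ is real. Fix $\Lambda>0$ such that $8(|\psi''|+|\Delta\psi|)\le\Lambda|\nabla\psi|^2$ on $\overline\Omega\setminus\omega_0$, where $|\psi''|$ is the operator norm. We use Lemma~\ref{lem:point} twice, for $\lambda=\Lambda$ and for $\lambda=-\Lambda$, with
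\[
\phi=\tau e^{\lambda\psi},\qquad m=2\theta,\qquad\text{where }\ \theta=\lambda^2\phi|\nabla\psi|^2,\quad\tau=\tau_*(1+|\mu|).
\]
The number $\tau_*\ge1$ is chosen in Step 1, and until then the constants do not depend on it. Write $G=\tau|\nabla w|^2+\tau^3w^2$.

\smallskip
\noindent\textbf{Step 1: outside $\omega_0$, $Q$ is positive for both signs of $\lambda$.} We have
\[
X=\lambda\phi\nabla\psi,\qquad\phi''=\lambda^2\phi\,\nabla\psi\otimes\nabla\psi+\lambda\phi\,\psi'',\qquad\kappa=\theta-\lambda\phi\,\Delta\psi .
\]
The first matrix in $\phi''$ is nonnegative and maps $X$ to $\theta X$. Outside $\omega_0$ we have $|\lambda\phi\psi''|\le\theta/8$ and $|\kappa-\theta|\le\theta/8$, and therefore
\[
2\phi''(\nabla w,\nabla w)+\kappa|\nabla w|^2\ge\tfrac58\theta|\nabla w|^2,\qquad2\phi''(X,X)-\kappa|X|^2\ge\tfrac58\theta|X|^2 .
\]
There we also have $\theta\ge c\tau$ and $|X|\ge c\tau$. In all of $\Omega$ we have $|X|+|\phi''|+|\kappa|+|\nabla m|\le C\tau$. In particular $|Q|\le CG$, and the remaining terms of $Q$ satisfy
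\[
|\kappa\mu^2+\kappa^2|\,w^2+|w\,\nabla m\cdot\nabla w|\le C\big((\tau\mu^2+\tau^2)w^2+|\nabla w|^2\big)\le C\tau_*^{-1}G .
\]
Fixing $\tau_*$ large, we obtain
\begin{equation}\label{interior}
Q\ge cG-C\,\mathbf 1_{\omega_0}G\qquad\text{in }\Omega .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the boundary flux is odd in $\lambda$.} Let $a=\tau\lambda\,\partial_n\psi$. On $\Gamma$ we have
\[
\phi=\tau,\qquad X=an,\qquad m=2a^2/\tau,\qquad w=e^\tau q,\qquad\nabla w=e^\tau(\nabla q+aqn).
\]
Since $\nabla q\cdot n=0$, substitution gives
\[
J\cdot n=e^{2\tau}a\,\big[(2a^2+2a^2/\tau+\mu^2)q^2-|\nabla q|^2\big].
\]
This expression changes sign with $a$, hence with $\lambda$.

\smallskip
\noindent\textbf{Step 3: conclusion.} Integrate the inequality of Lemma~\ref{lem:point} over $\Omega$ and add the results for the two values of $\lambda$. The boundary integrals cancel by Step 2, and \eqref{interior} gives the Carleman estimate
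\[
\sum_{\lambda=\pm\Lambda}\int_\Omega G\ud x\le C\sum_{\lambda=\pm\Lambda}\Big(\int_\Omega e^{2\phi}|Pq|^2\ud x+\int_{\omega_0}G\ud x\Big).
\]
From $0\le\phi\le C\tau$ and $e^\phi\nabla q=\nabla w-wX$ we get
\[
c\,(q^2+|\nabla q|^2)\le G\le Ce^{C\tau}(q^2+|\nabla q|^2).
\]
As $\tau=\tau_*(1+|\mu|)$, the theorem follows.
\end{proof}

\section{Logarithmic stability}\label{sec4}

The main results follow from two propositions, which assume only \eqref{hyp}. The first concerns the undamped operator. The second gives the decay of the time derivative of a solution. We write $N_j(Z)=\sum_{l=0}^j\|\A_d^lZ\|$.

\begin{prop}\label{prop:hautus}
For all $\mu\in\R$ and $Z=(u,r)\in\D(\A)$,
\[
|\mu|\,\|Z\|\le Ce^{C|\mu|}\big(\|(\A+i\mu)Z\|+\|u\|_\omega\big).
\]
\end{prop}

\begin{prop}\label{prop:deriv}
For $k\ge1$ and $Y^0\in\D(\A_d^{k+1})$, the solution $Y(t)=S(t)Y^0$ satisfies
\[
\|Y'(t)\|\le\frac{C_k}{\ln^k(3+t)}\,N_{k+1}(Y^0),\qquad t\ge0 .
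\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Let $\mu\ne0$ and $F=(\A_d+i\mu)Z$, so that $(\A-i\mu)Z=-F-(bu,0)$. By \eqref{hyp} we have $\|bu\|+\|u\|_\omega\le C\|\sqrt b\,u\|$. Proposition~\ref{prop:hautus} and \eqref{diss} then give
\[
|\mu|\,\|Z\|\le Ce^{C|\mu|}\big(\|F\|+\|F\|^{1/2}\|Z\|^{1/2}\big).
\]
By Young's inequality, $\|Z\|\le C\mu^{-2}e^{C|\mu|}\|F\|$. The same argument applies to the adjoint $\A-\B\B^*-i\mu$. Thus $\A_d+i\mu$ is injective with closed and dense range, and its inverse has the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Setting $t=0$ in \eqref{log} gives \eqref{zero}. Conversely, assume \eqref{zero}. After subtracting $P_EZ^0$ we may suppose that $Z^0\in H_0$. Let $Y^0=(I-\A_d)^{-1}Z^0$ and $Y(t)=S(t)Y^0$. Then $Y(t)\in H_0$ and $S(t)Z^0=Y(t)-Y'(t)$, so \eqref{zero} yields
\[
\|S(t)Z^0\|\le(C_0+1)\|Y'(t)\| .
\]
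Moreover $N_{k+1}(Y^0)\le CN_k(Z^0)\le C\|\A_d^kZ^0\|$, by \eqref{zero} applied to $\A_d^lZ^0\in H_0$ for $l<k$. Proposition~\ref{prop:deriv} now gives \eqref{logk}, and the case $k=1$ is \eqref{log}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hautus}]
Write
\begin{equation}\label{resol}
\nabla r+i\mu u=f,\qquad\div u+i\mu r=g,\qquad\delta=\|(f,g)\|+\|u\|_\omega .
\end{equation}
Fix a real $\chi\in C_c^\infty(\omega_0)$ with $\int\chi=1$. Let $p\in H^1(\Omega)$ be determined by $\nabla p=\Pi f$ and $\int\chi p=\int\chi r$, and set $q=r-p$. Then
\begin{equation}\label{gradq}
\nabla q+i\mu u=f-\Pi f .
\end{equation}
The right side is orthogonal to all gradients. By \eqref{green} and \eqref{resol},
\[
(\nabla q,\nabla v)=i\mu(\div u,v)=(i\mu g+\mu^2r,v),\qquad v\in H^1(\Omega).
\]
So $q$ is a weak solution of a homogeneous Neumann problem with a source in $L^2$. By elliptic regularity \cite[Chapter 2]{Grisvard},
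\[
q\in H^2(\Omega),\qquad\partial_nq=0\ \text{ on }\Gamma,\qquad Pq=-i\mu g-\mu^2p .
\]

We estimate the right side of Theorem~\ref{thm:scalar} with Poincar\'e's inequality in the form $\|v\|_O\le C(\|\nabla v\|_O+|\int\chi v|)$, for $O=\Omega$ and $O=\omega_0$. The second equation of \eqref{resol} gives $i\mu\int\chi p=\int(\chi g+u\cdot\nabla\chi)$, whence $\|\mu p\|\le C(1+|\mu|)\delta$. Using also $\int\chi q=0$ and \eqref{gradq}, we get
\[
\|Pq\|\le C(1+\mu^2)\delta,\qquad\|q\|_{H^1(\omega_0)}\le C\|\nabla q\|_{\omega_0}\le C(1+|\mu|)\delta .
\]
Theorem~\ref{thm:scalar} therefore gives $\|\nabla q\|\le Ce^{C|\mu|}\delta$. Finally, \eqref{gradq} and the zero mean of $r$ show that
\[
|\mu|\,\|u\|\le\|f\|+\|\nabla q\|,\qquad\|r\|\le C\|\nabla r\|\le C(\|f\|+\|\nabla q\|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deriv}]
Normalize $N_{k+1}(Y^0)=1$ and write $Y=(u,r)$. For $j\le k+1$ the function $\|Y^{(j)}(t)\|$ is nonincreasing and at most $1$. It is thus enough to estimate $\|Y'(T)\|$ for $T\ge2$. Fix a nonzero real $\eta\in C_c^\infty(0,1)$, let $\eta_T(t)=\eta(t/T)$, and extend $W=\eta_TY$ by zero to $\R$. Then
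\[
W'+\A W=\eta_T'Y-\eta_T\,(bu,0).
\]
By the energy identity \eqref{energy}, by \eqref{hyp} and by Leibniz's rule,
\[
\int_\R\big(\|W'+\A W\|^2+\|\eta_Tu\|_\omega^2\big)\ud t\le C,\qquad\int_\R\|W^{(k+1)}\|^2\ud t\le CT .
\]
Let $\widehat W$ be the unitary Fourier transform of $W$ in time. It takes values in $\D(\A)$, and $(\A+i\mu)\widehat W(\mu)$ is the transform of $W'+\A W$. Let $R>0$. For $|\mu|\le R$ we apply Proposition~\ref{prop:hautus} to $\widehat W(\mu)$, and for $|\mu|>R$ we use $\mu^2\le R^{-2k}\mu^{2k+2}$. Plancherel's theorem gives
\[
\int_\R\|W'\|^2\ud t=\int_\R\mu^2\|\widehat W(\mu)\|^2\ud\mu\le Ce^{KR}+CTR^{-2k},
\]
with $K>0$ independent of $R$ and $T$. Since $\|Y'\|$ is nonincreasing and $\eta_TY'=W'-\eta_T'Y$,
\[
cT\,\|Y'(T)\|^2\le\int_0^T\|\eta_TY'\|^2\ud t\le Ce^{KR}+CTR^{-2k}.
\]
The choice $R=(\ln T)/(2K)$ gives $\|Y'(T)\|^2\le C\big(T^{-1/2}+\ln^{-2k}T\big)$, as required.
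\end{proof}

This completes the proofs of Proposition~\ref{prop:res} and Theorem~\ref{thm:main}. We turn to the two complements.

\begin{proof}[Proof of Proposition~\ref{prop:cond}]
(i) For $\zeta\in C_c^\infty(\Omega)$, consider the divergence-free fields
\[
u_j=(ij)^{-1}(\partial_2,-\partial_1,0,\dots,0)(e^{ijx_2}\zeta)=(e^{ijx_2}\zeta,0,\dots,0)+O(1/j).
\]
Elements of $E$ vanish on $\{b>0\}$, so \eqref{zero} applied to $(u_j,0)$ gives $\|u_j\|_{\{b>0\}}\le C_0\|bu_j\|$. Letting $j\to\infty$, we get $\|\zeta\|_{\{b>0\}}\le C_0\|b\zeta\|$. By density this holds for all $\zeta\in L^2(\Omega)$. Taking for $\zeta$ the indicator of $\{0<b<1/C_0\}$ shows that this set is null.

(ii) It suffices to consider $Z=(u,r)\in\D(\A)\cap H_0$. In $O$, write $u=v+\nabla p$ with $v\perp\nabla H^1(O)$ and with $p\in H^1(O)$ of mean zero on each component. Extend $v$ by zero, so that $(v,0)\in E$. Since $O$ is Lipschitz, $p$ has an extension with $\|p\|_{H^1(\Omega)}\le C\|\nabla p\|_O$. By \eqref{green},
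\[
\|\nabla p\|_O^2=-(\div u,p)-\int_{\Omega\setminus O}u\cdot\nabla\overline p\ud x\le C\big(\|\div u\|+\|\sqrt b\,u\|\big)\|\nabla p\|_O .
\]
Hence $\|u-v\|\le C(\|\div u\|+\|\sqrt b\,u\|)$. If $O$ is empty, this holds with $v=0$. Using $\|r\|\le C\|\nabla r\|$ and \eqref{diss}, we obtain
\[
\|Z\|\le\|Z-(v,0)\|\le C\big(\|\A Z\|+\|\sqrt b\,u\|\big)\le C\big(\|\A_dZ\|+\|\A_dZ\|^{1/2}\|Z\|^{1/2}\big),
\]
and \eqref{zero} follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Normalize $N_1(Z^0)=1$ and put $\ell=\ln(3+t)$. Let $Y^0=(I-\A_d)^{-2}Z^0$ and $Y(t)=S(t)Y^0$. Then $N_3(Y^0)\le C$ and $S(t)Z^0=Y-2Y'+Y''$. Proposition~\ref{prop:deriv}, applied to $Y^0$ with $k=2$ and to $\A_dY^0$ with $k=1$, gives $\|Y'\|\le C\ell^{-2}$ and $\|Y''\|\le C\ell^{-1}$. By \eqref{diss},
\[
\|\A Y\|\le\|Y'\|+C\|Y'\|^{1/2}\|Y\|^{1/2}\le C\ell^{-1}.
\]
Write $Y(t)=(v,s)$ and $\Pi v=\nabla p$ with $p$ of mean zero. Then $\|\nabla p\|^2=-(\div v,p)$ by \eqref{green}, so Poincar\'e's inequality gives $\|s\|+\|\Pi v\|\le C\|\A Y\|$. Adding the contributions of $Y$, $Y'$ and $Y''$ proves the theorem.
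\end{proof}

\end{document}
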